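# BOUNDS ON RHO MESON PROPERTIES IN NUCLEAR MATTER FROM SUBTRACTED QCD SUM RULES

Claude

*Autonomous unpublished manuscript*

**Abstract.** The vacuum-subtracted QCD sum rules for the rho meson in nuclear matter are unstable, and Landau singularities from higher resonances have been proposed as the cause. We include all Landau singularities at once, as a positive measure, and add a sum rule fixed by the electric polarizability of the nucleon. Resonances alone cannot saturate this system. For a narrow vacuum rho and a continuum threshold that does not rise, we determine exactly which mass shifts and collisional widths are allowed, both averaged over the vacuum line shape. With factorized four-quark condensates, and the chiral $\pi N$ amplitude as an upper limit near threshold, the mass drops by at most 25 MeV at saturation density, or 56 MeV for a low value of the polarizability.

## 1 Introduction

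A $\rho$-meson in nuclear matter scatters off nucleons, and this changes its mass and lifetime. QCD sum rules [1], extended to a medium [2], relate these changes to nucleon matrix elements of local operators. They constrain only integrals of the spectral function, so their predictions have depended on the shape assumed for it.

A pole plus a continuum gives a mass drop of 10–20% at saturation density [3], but a broad, unshifted peak is also acceptable [4]. A Breit–Wigner ansatz yields a wide band of masses and widths [5]. The lowest moments test a given spectral function [6]. A recent numerical inversion again finds a drop, of 6–14% [7]. None of these works bounds the mass or width over all spectral functions.

Nyffeler [8], and Mallik and Nyffeler [9], subtracted the vacuum sum rules and found that the usual saturation scheme then has no region of stability. They concluded that it gives no reliable information on the mass. They suggested that Landau singularities from higher resonances were missing, and noted that these bring in unknown couplings. Leupold and Post [10] later saturated subtracted sum rules with a single resonance, the $N(1520)$.

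Here we eliminate the unknown masses and couplings for an arbitrary Landau spectrum. We obtain a new sum rule from the nucleon polarizability, use it to test the resonance explanation, and derive sharp bounds on the mass shift and the width.

The mathematical tool is the classical theory of moment problems [11]. Smearing by means of a complex energy goes back to Ref. [12], and the two have been combined for lattice data [13]. To our knowledge, their application to the subtracted sum rules is new, as is the use of the polarizability in them.

## 2 Operator product expansion and spectral representation

We take symmetric nuclear matter of density $n$ at zero temperature, and the current $V^a_\mu=\bar q\gamma_\mu(\tau^a/2)q$. At $\vec q=0$ the spatial part of its correlator is $\delta^{ab}\delta_{ij}q_0^2\,T$, where $T$ is the amplitude $T_l$ of Ref. [8]. We work to first order in $n$.

For large $Q^2=-q_0^2$, the coefficient of $n$ in $T$ is

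$$T^{(1)}=\frac{C}{Q^4}+\frac{D}{Q^6}+\dots,\qquad C=\frac{\sigma_N}{2}-\frac{m_N-\sigma_N}{27}+\frac{m_NA^q}{2}. \tag{1}$$

The inputs $\sigma_N=45$ MeV and $A^q=0.62$ of Ref. [8] give $C=0.280$ GeV at the scale 1 GeV. Logarithms are neglected until Sec. 5.

We keep $D$ as a parameter. With factorized four-quark condensates and no twist-four terms it is [3,5]

$$D=\frac{224\pi}{81}\,\alpha_s\langle\bar uu\rangle^2\frac{\sigma_N}{f_\pi^2m_\pi^2}-\frac5{12}A_4m_N^3 .$$

For $\alpha_s\langle\bar uu\rangle^2=1.8\times10^{-4}\ {\rm GeV}^6$ and the parton moment $A_4=0.12$, this gives $D=0.38\ {\rm GeV}^3$. The inputs of Ref. [9] correspond to $0.13\ {\rm GeV}^3$, and Ref. [8] has $D=0$.

### Positivity

We write the spectral function $\rho={\rm Im}\,T/\pi$ and the dispersion relation as

$$\rho=\rho_0+n\,[\ell\,\delta(s)+\rho_1(s)],\qquad T^{(1)}=\frac{\ell}{Q^2}+\int\frac{\rho_1(s)\,ds}{s+Q^2}. \tag{2}$$

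Here $\ell=1/(4m_N)$ is the nucleon Landau term. The distribution $\rho_1$ starts at $s=m_\pi^2$, since the lightest inelastic state is $\pi N$.

With $m=m_\rho$ and $F=F_\rho$, we make two assumptions.

**(A)** The vacuum spectral function is $\rho_0=F^2\delta(s-m^2)+c_0\,\theta(s-s_0)$, where $c_0=(1+\alpha_s/\pi)/(8\pi^2)$.

**(B)** The continuum is changed by the medium only through its threshold, and $ds_0/dn\le0$. Thus $\rho_1$ vanishes above $s_0$ and may contain a non-negative multiple of $\delta(s-s_0)$.

Both hold in the analyses of Ref. [3], and Refs. [8,9] let the continuum drop out altogether. We assume nothing about the form of $\rho_1$ below $s_0$.

Let $x=s-m^2$, and let $f\ge0$ be smooth and supported in $0<s<s_0$. Then $\int fx^2\rho\,ds\ge0$ at every density, while $\int fx^2\rho_0\,ds=0$. The term of first order in $n$ must therefore be non-negative. Together with (B), this shows that

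$$d\mu=x^2\rho_1(s)\,ds \tag{3}$$

is a positive measure on $[m_\pi^2,s_0]$.

The factor $x^2$ removes the shifts of the pole position and residue. The measure $\mu$ contains everything else: resonances of any width, non-resonant scattering, the collisional width and the threshold shift.

### The polarizability

$T^{(1)}$ is a forward current–nucleon amplitude [4,14]. The spin-averaged forward Compton amplitude has the low-energy expansion (Ref. [15], Eqs. (16) and (21))

$$\mathcal M=-\frac{\alpha_{\rm em}}{m_N}\Big[F_D^2+\frac{\nu_B^2\,G_M^2}{\nu^2-\nu_B^2}\Big]+Q^2\beta_M+\nu^2(\alpha_E+\beta_M)+\dots$$

Here $\nu_B=Q^2/(2m_N)$, $F_D$ and $G_M$ are the Dirac and magnetic form factors, and $\alpha_E,\beta_M$ are the polarizabilities. Our kinematics is $\nu^2=-Q^2$, where $\beta_M$ cancels [16], and $T^{(1)}=-\mathcal M/(\alpha_{\rm em}Q^2)$.

For the isovector current, $G_M(0)=(1+\kappa_V)/2$ and

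$$F_D=\tfrac12\Big[1-\tfrac16Q^2\Big(r_V^2-\frac{3\kappa_V}{2m_N^2}\Big)+\dots\Big],$$

where $\kappa_V=\kappa_p-\kappa_n$ and $r_V^2$ is the difference of the squared proton and neutron charge radii. The $1/Q^2$ term of $T^{(1)}$ reproduces $\ell$. Comparing the constant term with Eq. (2) gives

$$\int\frac{ds}{s}\,\rho_1(s)=P\equiv\frac{\alpha_E^V}{\alpha_{\rm em}}-\ell\Big[\frac{r_V^2}{3}+\frac{1+\kappa_V^2}{4m_N^2}\Big]. \tag{4}$$

This sum rule requires neither (A) nor (B). The bracket is the familiar difference between the Compton and static polarizabilities [17].

The isovector polarizability is $\alpha_E^V=(\alpha_E^p+\alpha_E^n)/2-\alpha_E^S$, where $\alpha^S_E$ belongs to two isoscalar currents. The data [18] are $\alpha_E^p=11.2(4)$ and $\alpha_E^n=11.8(1.1)$ in units of $10^{-4}\,{\rm fm}^3$, $r_V^2=0.823\ {\rm fm}^2$ and $\kappa_V=3.706$. They give

$$P=(17.5\pm1.0)\ {\rm GeV}^{-3}-\alpha_E^S/\alpha_{\rm em}.$$

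The quantity $\alpha_E^S$ is not measured separately, but it vanishes at leading chiral order. We use $P=17.5\ {\rm GeV}^{-3}$ as the central value. We also use the low value $P=13\ {\rm GeV}^{-3}$, which allows for $\alpha_E^S=2\times10^{-4}\,{\rm fm}^3$ and one standard deviation in the data.

### The threshold region

Below $s=4m_\pi^2$ only the $\pi N$ channel is open. At leading chiral order the nucleon is static, as in Ref. [4]. The contact and pion-pole graphs then produce a charged pion of momentum $\vec p$ with amplitude

$$\frac{g_A}{\sqrt2f_\pi}\,\vec\sigma\cdot\Big[\vec\epsilon-\frac{2\vec p\,(\vec p\cdot\vec\epsilon)}{s}\Big],\qquad p^2=s-m_\pi^2 .$$

We square this, average over angles, multiply by the phase space $p/4\pi$ and divide by $\pi s$. The result for $\rho_1$ is

$$\rho_\chi(s)=\frac{g_A^2}{8\pi^2f_\pi^2}\,\frac ps\Big[1-\frac43\frac{p^2}{s}+\frac43\frac{p^4}{s^2}\Big]. \tag{5}$$

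With $\sqrt s=m_\pi/\cos\theta$ and $K=g_A^2/(4\pi^2f_\pi^2)$,

$$\rho_\chi\,ds=Km_\pi\tan^2\theta\,\big(1-\tfrac43\sin^2\theta\cos^2\theta\big)\,d\theta . \tag{6}$$

Hence $\int\rho_\chi\,ds/s=5g_A^2/(96\pi f_\pi^2m_\pi)$. This is the known leading term of $\alpha_E/\alpha_{\rm em}$ [19], which checks both Eq. (4) and Eq. (5).

## 3 Sum rules

Let $\tau=1/M^2$, where $M$ is the Borel parameter. Equations (1) and (2) give

$$g(\tau)\equiv\int\rho_1e^{-x\tau}ds=e^{m^2\tau}\Big[C\tau+\tfrac12D\tau^2-\ell\big(1-\varepsilon\,e^{-4m_N^2\tau}\big)+O(\tau^3)\Big]. \tag{7}$$

Under (B), $\varepsilon=0$. References [8,9] also keep a point-like $N\bar N$ term $-\ell\,\delta(s-4m_N^2)$. To compare with them, we add this term outside $\rho_1$ by setting $\varepsilon=1$. In Eq. (4), $P$ is then replaced by $P_\varepsilon=P+\varepsilon\ell/(4m_N^2)$.

With $d\mu_\tau=e^{-x\tau}d\mu$, the first two derivatives of Eq. (7) are

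$$B\equiv\int x\rho_1e^{-x\tau}ds=-g',\qquad V\equiv\int d\mu_\tau=g''. \tag{8}$$

Reference [8] writes $m^\star=m(1+a\,n/n_s)$ and $F^\star=F(1+b\,n/n_s)$, where $n_s$ is the saturation density. Its results are

$$a=\frac{n_sB}{2m^2F^2},\qquad b=\frac{n_s(g-\tau g')}{2F^2}.$$

Differentiating gives

$$\frac{da}{d\tau}=-\frac{n_s}{2m^2F^2}\int d\mu_\tau,\qquad \frac{db}{d\tau}=m^2\tau\,\frac{da}{d\tau}. \tag{9}$$

Thus both curves must rise with $M$ unless $\mu=0$, and $a$ rises faster for $M>m$. This is the behavior reported in Ref. [9]. The slope measures the total weight of the omitted singularities.

To bring in Eq. (4), put $t=m^2\tau$ and use the identity

$$\frac{m^4}{s}=\Big[m^2-(1-t)x+x^2\,\frac{k(s)}{s}\Big]e^{-x\tau},$$

where

$$k(s)=1-t+t^2\phi(x\tau),\qquad \phi(v)=\frac{e^v-1-v}{v^2}=\int_0^1(1-r)e^{rv}dr .$$

The function $k$ is convex and $k(0)=e^{-t}$. Therefore $k(s)\le e^{-t}+cs$ on $[0,s_0]$, with $c=[k(s_0)-e^{-t}]/s_0$. Integrating the identity against $\rho_1$ gives

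$$\int\frac{d\mu_\tau}{s}\ \ge\ W\equiv e^{t}\big[m^4P_\varepsilon-m^2g+(1-t)B-cV\big]. \tag{10}$$

If $W>0$, the lowest point $s_{\min}$ of the support of $\mu$ must then satisfy

$$s_{\min}\le V/W. \tag{11}$$

At $\tau=0$ we have $k=1$, so Eq. (10) is an equality. Operators of dimension above six also drop out. For $\varepsilon=0$ we obtain

$$B=m^2\ell-C,\qquad V=D+2m^2C-m^4\ell,\qquad W=m^4P+2m^2\ell-C. \tag{12}$$

## 4 Bounds on the mass and width

We define the self-energy $\Sigma$ from the low-energy part of the spectral function:

$$\frac{F^2}{m^2-z}+n\int\frac{\rho_1e^{-x\tau}}{s-z}\,ds=\frac{F^2+ng}{m^2-z+\Sigma(z)} .$$

Insert the identity

$$\frac1{s-z}=\frac1{m^2-z}-\frac{x}{(m^2-z)^2}+\frac{x^2}{(m^2-z)^2(s-z)}$$

and compare the terms of first order in $n$. This gives

$$\Sigma(z)=\frac n{F^2}\,[B-J(z)],\qquad J(z)=\int\frac{d\mu_\tau}{s-z}. \tag{13}$$

The sum rules cannot bound $\Sigma(m^2)$, because an arbitrarily weak resonance close enough to $m^2$ gives it any real value. The physical $\rho$, however, samples $\Sigma$ over its vacuum width $\Gamma$. We therefore set

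$$\delta m-\frac i2\,\delta\Gamma=\frac{\Sigma(z)}{2m},\qquad z=m^2+iy,\quad y=m\Gamma . \tag{14}$$

By Poisson's formula, $\Sigma(z)$ is the average of $\Sigma(s+i0)$ with the Breit–Wigner weight $y/[\pi(x^2+y^2)]$. For a displaced pole, $\delta m$ is the usual mass shift.

It remains to find the possible values of $J$. Let $\mathbb D(E)$ be the closed disc with center $iE/(2y)$ and radius $|E|/(2y)$, and let $\zeta_u=z/(z-u)$. We drop the index $\tau$.

**Theorem.** *Let $\mu$ be a positive measure of total weight $V$ on $[s_1,s_0]$, where $0<s_1<s_0$.*

*(i) Such a measure with $\int d\mu/s=W$ exists if and only if $s_1W\le V\le s_0W$. The values of $J$ then fill exactly the intersection of the two discs*

$$\frac{uW}{u-z}+\zeta_u\,\mathbb D(V-uW),\qquad u=s_1,\ s_0 . \tag{15}$$

*(ii) Suppose only that $\int d\mu/s\ge W$, and that $\mu\le\bar\mu$ for $s<u$, where $u\ge0$ and the measure $\bar\mu$ are given. Put $d\eta=(u/s-1)\,\theta(u-s)\,d\bar\mu$. Then*

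$$E\equiv V-uW+\int d\eta\ \ge\ 0, \tag{16}$$

$$J\in J_0+\zeta_u\mathbb D(E),\qquad J_0=\frac{uW}{u-z}-\zeta_u\int\frac{d\eta}{s-z}. \tag{17}$$

*Proof.* For real $s$ we have $|1/(s-z)-i/(2y)|=1/(2y)$. Integrating $1/(s-z)$ against a measure of one sign and total weight $E$ therefore gives a point of $\mathbb D(E)$. We combine this with

$$\frac1{s-z}=\frac{u}{(u-z)\,s}+\zeta_u\,\frac{1-u/s}{s-z}. \tag{18}$$

(i) The measure $(1-u/s)\,d\mu$ has total weight $V-uW$. It is positive for $u=s_1$ and negative for $u=s_0$. This proves the two inequalities and shows that $J$ lies in both discs.

Conversely, assume the inequalities. If $W=0$, then $V=0$ and $\mu=0$. Otherwise a single atom at $\bar s=V/W$ is a solution. If $\bar s$ is an endpoint of the interval, one disc is a point and we are done.

Now let $s_1<\bar s<s_0$. For each $s'\in[\bar s,s_0]$ there is a solution with atoms at $s_1$ and $s'$ only. For this solution $(1-s_1/s)\,d\mu$ is a single atom, so $J$ traces an arc of the first circle as $s'$ varies. In the same way, atoms at $s'\in[s_1,\bar s]$ and $s_0$ give an arc of the second circle.

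The two arcs have the same endpoints, which belong to the single atom at $\bar s$ and to the pair at $s_1,s_0$. Every other point of either arc lies strictly inside the other disc, since it is an average of two distinct points of that disc's circle. The arcs therefore form the boundary of the intersection. The attainable set is convex, so it is the whole intersection.

(ii) Let $W'=\int d\mu/s$. The measure

$$(1-u/s)\,d\mu+d\eta+u(W'-W)\,\delta(s)\,ds$$

is positive and has total weight $E$. By Eq. (18) and $\zeta_u/(-z)=1/(u-z)$, the integral of $1/(s-z)$ against it equals $(J-J_0)/\zeta_u$. ∎

The choice $u=0$ in (ii) needs no low-energy input. With Eqs. (9), (13) and (14), it gives at $n=n_s$

$$(\delta m-m\,a)^2+\big(\tfrac12\delta\Gamma-R\big)^2\le R^2,\qquad R=\frac1{2\Gamma}\Big|\frac{da}{d\tau}\Big| . \tag{19}$$

No plateau is required. The unstable curve $a(M)$ gives the center of the allowed region, and its slope gives the radius.

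## 5 Discussion and Conclusions

Unless stated otherwise, all quantities are in powers of GeV. We take $m=0.770$, $\Gamma=0.150$, $F=0.1535$, $m_N=0.939$, $m_\pi=0.14$, $f_\pi=0.0922$, $g_A=1.27$, $\alpha_s=0.4$, $s_0=1.3$ and $n_s=0.11^3$. Numbers in parentheses refer to the low value of $P$.

### Resonances alone do not saturate the sum rules

We first adopt the scheme of Refs. [8,9]: $\varepsilon=1$ and the truncated expansion. We require only that Eq. (7) and its first two derivatives hold at $M=1$. We allow singularities up to $s=4m_N^2$, for which $c=0.131$. Then

$$V=0.733+4.27D,\qquad W=0.636P-0.52-3.71D .$$

Equation (11) gives $\sqrt{s_{\min}}\le0.26\ (0.31)$ for $D=0$, and $\sqrt{s_{\min}}\le0.36\ (0.42)$ for $D=0.13$.

At $\vec q=0$ the current excites a nucleon at rest only to $J^P=\frac12^-$ or $\frac32^-$. The $\Delta(1232)$ and $N(1440)$ therefore decouple. The first candidate is the $N(1520)$ [10], at $\sqrt s=0.58$, which is more than a full width above these limits. Hence no set of higher resonances, whatever their couplings, can both restore stability and reproduce the polarizability. Landau singularities are indeed missing, as Ref. [8] supposed, but they must reach down into the non-resonant $\pi N$ region.

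The same conclusion follows without truncating the expansion. From now on we take $\tau=\varepsilon=0$, so that Eq. (12) reads

$$B=-0.123,\qquad V=D+0.239,\qquad W=6.19\ (4.61).$$

A spectrum starting at the $N(1520)$ needs $D\ge1.8\ (1.3)$. A pole plus a threshold shift of either sign needs $V=s_0W$, that is, $D=7.8\ (5.7)$. Both are far above the factorized values.

### Mass shift and width

We apply part (ii) of the theorem with $u=4m_\pi^2$ and $d\bar\mu=m^4\rho_\chi\,ds$. The leading chiral result thus enters only as an upper limit, and only below the two-pion threshold. Recoil reduces the phase space there, but the limit is an input and is not proved.

Integrating Eq. (6) up to $\theta=\pi/3$ gives

$$\int\{s^{-1},\,1,\,s\}\,d\bar\mu=m^4K\,\{0.220/m_\pi,\ 0.486\,m_\pi,\ 1.228\,m_\pi^3\}.$$

It follows that $\eta$ has total weight 0.093 and mean $s=0.036$. Evaluating $1/(s-z)$ at this mean is accurate to 0.3%. We find $\zeta_u=1.145-0.033i$ and

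$$E=D-0.153\quad(D-0.029),\qquad J_0=-0.715+0.158i\quad(-0.486+0.107i).$$

Equation (16) gives a lower bound on the dimension-six matrix element, $D\ge0.15\ (0.03)$. Equation (17) gives, in MeV at $n=n_s$,

$$\delta m_0-187E\le\delta m\le\delta m_0+177E,\qquad \delta\Gamma\le\delta\Gamma_0+727E, \tag{20}$$

with $\delta m_0=21.7\ (13.3)$ and $\delta\Gamma_0=11.6\ (7.8)$.

**Table 1.** Allowed range of $\delta m$, followed by the upper limit on $\delta\Gamma$, in MeV at saturation density.

| $D$ (GeV³) | Eq. (19), without $P$ | Eq. (20), $P=13$ | Eq. (20), $P=17.5$ |
|---|---|---|---|
| 0.13 | [−63, 54]; 234 | [−6, 31]; 81 | no solution |
| 0.25 | [−82, 73]; 311 | [−28, 52]; 169 | [4, 39]; 82 |
| 0.40 | [−106, 97]; 406 | [−56, 79]; 278 | [−25, 65]; 191 |
| 1.00 | [−201, 192]; 787 | [−168, 185]; 714 | [−137, 171]; 628 |

For $D\le0.4$ these limits are attained. To see this for the last two columns, take $\mu=\bar\mu$ below $u$ and apply part (i) to the remainder on $[u,s_0]$. Its value of $\bar s$ is below 0.27. The atoms that give the extreme values lie near $m^2$ and $m^2\pm y$, and so belong to the allowed arc. For the first column a single atom at one of these points suffices.

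A 10% drop, or 77 MeV, requires $D\ge0.68\ (0.51)$. It is therefore excluded for the factorized condensates of Sec. 2. The reason is that the polarizability places much of the available weight $V$ at low $s$. There it repels the $\rho$, and little is left to push the mass down.

### Limitations

The bounds are on the coefficients of $n/n_s$. Higher orders in the density are not controlled. Factorization may also fail [6], and Table 1 shows how the bounds then widen.

Raising $\bar\mu$ by 50% lowers the limit on $\delta m$ by 12 MeV. The running of $C$ adds a tail $\gamma/s^2$ to $\rho_1$ above $s_0$, with $\gamma=\alpha_sm_N(\frac83A^q-A^g)/(6\pi)=0.026$ for $A^g=0.35$. This changes $V$ by about 0.02.

The assumption that matters most is (B). If $s_0$ rises, $\mu$ acquires a negative atom at $s_0$, and the theorem applies to the rest. Each 1% rise at $n_s$ adds 0.066 to $E$ and lowers the limit on $\delta m$ by about 9 MeV. The disc with $u=s_0$ in Eq. (15) survives any threshold shift, but it is too large to be useful.

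The truncated Borel sum rule gives much weaker bounds than Table 1. For $D=0.4$, $\varepsilon=0$ and $M=1$ it yields $e^{-t}V=1.28$, whereas positivity requires $e^{-t}V(\tau)\le V(0)=0.64$. So either higher-dimensional operators are important at this Borel mass, or (A) and (B) are inadequate.

Finally, a finite vacuum width in (A) would make the positivity of $\mu$ above the two-pion threshold an additional assumption. We have not evaluated its numerical effect.

Within the usual assumptions, then, the subtracted sum rules do constrain the $\rho$-meson, even when every Landau coupling is unknown. They confine its mass shift and width to the lens of Eq. (15), and no smaller region follows from the same moments and positivity.
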